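# A short proof of the volume and diameter bounds for the mass of a stationary 1-cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nabutovsky and Rotman proved that a closed Riemannian manifold $M^n$ of diameter $d$ carries a non-trivial stationary 1-cycle of mass at most $(n+2)!\,d/3$, and one of mass at most $(n+2)!\operatorname{FillRad}M^n$. We give a short proof of both results, with the bounds $2^nd$ and $2\cdot3^n\operatorname{FillRad}M^n$. The proof uses gradient flows of finitely many smooth functions on a product of copies of $M^n$. It needs no spaces of cycles, no length-shortening process for degenerating graphs, and no induction over skeleta.

## 1. Introduction.

A question of Gromov ([G], p. 135) asks whether the length of a shortest closed geodesic on a closed Riemannian manifold $M^n$ is at most $c(n)\operatorname{vol}(M^n)^{1/n}$. There is a parallel question for the diameter. Nabutovsky and Rotman [NR1] showed that both estimates hold if stationary 1-cycles are admitted along with closed geodesics. Our purpose is to prove their two theorems by an elementary argument. Throughout, $M=M^n$ is a closed connected Riemannian manifold of dimension $n\ge1$ and diameter $d$.

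We use the terminology of [NR1]. An *optimal 1-cycle* is a finite collection of geodesic segments with positive integer multiplicities, such that an even number of ends of segments meet at each endpoint. It is *stationary* if the outgoing unit tangent vectors at each endpoint add up to zero. Its *mass* is its total length, and it is *non-trivial* if the mass is positive. Segments, ends, vectors and lengths are always counted with multiplicities. A stationary collection of geodesic loops with a common base point is called a *geodesic flower*. A flower satisfies the parity condition automatically, so it is an optimal stationary 1-cycle.

The proof in [NR1] has two long parts. The first constructs a length-shortening flow on a space of parametrized cycles, stratum by stratum, because edges can collapse and vertices can merge. The second fills a non-trivial homology class by induction over skeleta, using the Almgren correspondence.

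Rotman [R1] replaced the second part by a more direct induction, the *filling of cages*. One shrinks the 1-skeleton of a simplex, fills the faces at every moment by the induction hypothesis, and obtains a family of spheres that sweeps out a disc. This gives stationary nets, without the parity condition, of length at most $(n+1)d$ and $(n+1)(n+2)\operatorname{FillRad}M$. Weighted lengths were used in [NR2], [R2] and [R3] to control the shape of the net. In particular, [R2] produces flowers of length at most $2\,n!\,d$ and $2\,(n+1)!^2\,3^{(n+1)^3}\operatorname{FillRad}M$. For non-compact manifolds with locally convex ends, Chambers, Liokumovich, Nabutovsky and Rotman [CLNR] combined the filling of cages with a Birkhoff-type process for flowers. Beach [B] gave a quantitative version of their theorem, with a constant polynomial in $n$.

We replace both parts of the argument.

* Instead of the length of an edge we use $\sqrt{E+\varepsilon^2}$, where $E$ is its discrete energy. This is a smooth function on a closed manifold, so its ordinary gradient flow is available. Collapsing edges appear only in a limit of critical points.
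* Instead of the induction we read the barycentric coordinates of a point of a simplex as *lifetimes* of parts of a graph. We run the flow once, and discard each part when its lifetime is over. Discarding can only decrease the function, so the part that survives to the end is small.

Several ingredients are borrowed. Finding a minimal object as an obstruction to an extension is Gromov's idea [G], used in all the papers above. Our two graphs are those of [R1], and the lifetimes can be viewed as a closed form of the induction in that paper. Forcing a flower by dominant weights is the idea of [R2] and [R3], although our weights are different. The discrete energy is classical ([M], §16). Smoothing a sum of distances by square roots comes from location theory [EWW], and the vectors that we attach to collapsed edges are the usual dual variables for sums of norms (see [ACCO]).

**Theorem 1.** *Let $q\ge1$ be such that $\pi_q(M)\ne0$. Then $M$ contains a non-trivial geodesic flower with at most $2^{q-1}$ loops and of mass at most $2^qd$.*

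**Remark.** Theorem 1 of [NR1] concerns simply connected $M$ and the least such $q$, which is at most $n$. It allows $(q+2)!/2$ segments and mass $(q+2)!\,d/3$, and our bounds are smaller. For $q=2$ it asserts in addition that there is a closed geodesic, or a stationary pair of loops with a common base point, of length at most $4d$. This is exactly the case $q=2$ above, since a flower with a single loop is a closed geodesic. For two loops, stationarity reads $u_1+u_2=-(u_3+u_4)$, so the loops have equal angles and opposite bisectors.

The second theorem involves the filling radius.

**Definition ([G]).** Embed $M$ in $L^\infty(M)$ by the distance-preserving map $p\mapsto\operatorname{dist}(p,\cdot)$. Then $\operatorname{FillRad}M$ is the infimum of those $r>0$ for which the fundamental class $[M]\in H_n(M;\mathbb Z_2)$ vanishes in the $r$-neighborhood of $M$.

**Theorem A ([G], with the constant from [N]).** $\operatorname{FillRad}M^n\le n\operatorname{vol}(M^n)^{1/n}$.

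**Theorem 2.** *$M^n$ contains a non-trivial geodesic flower with at most $3^{n-1}$ loops and of mass at most*
$$2\cdot3^n\operatorname{FillRad}M^n\le 2n\,3^n\operatorname{vol}(M^n)^{1/n}.$$

Since $2\cdot3^n\le(n+2)!$ for all $n\ge1$, this contains Theorem 2 of [NR1], which allows $(n+2)!/2$ segments and mass $(n+2)!\operatorname{FillRad}M^n$. As in that paper, Theorem A serves only to pass from the filling radius to the volume. No other result of the papers above is used.

## 2. Basic definitions.

Let $m\ge1$ and $I=\{0,\dots,m\}$. The letter $G$ denotes one of the two graphs below. Each edge $e$ has a fixed orientation and a positive integer weight $w_e$, and $w$ denotes the total weight. Each subset $S\subset I$ determines a subgraph $G_S$, which increases with $S$.

*The graph $\Theta_m$* has two vertices $a,b$, joined by edges $e_0,\dots,e_m$ of weights $1,1,2,4,\dots,2^{m-1}$. Thus $w=2^m$. The subgraph $G_S$ consists of $a$, $b$ and the edges $e_i$ with $i\in S$.

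*The graph $K_{m+1}$* is the complete graph on the vertex set $I$. Its weights $w_{ij}=w_{ji}$ are defined by
$$w_{01}=1,\qquad w_{jk}=\sum_{i<k,\ i\ne j}w_{ij}\quad(j<k,\ k\ge2).$$
Adding the vertex $k\ge2$ triples the total weight, because the new edges count every old edge at both of its ends. Thus $w=3^{m-1}$. The subgraph $G_S$ is the complete graph on $S$.

For non-empty $S$ we choose a *root* of $G_S$, and for every other vertex an edge joining it to the root, called its *stem*. In $\Theta_m$ the root is $a$ and the stem of $b$ is $e_{\max S}$. In $K_{m+1}$ the root is $\max S$, which determines the stems. By the choice of weights:

$(*)$ *The weight of the stem of a vertex $v$ is at least the total weight of the other edges of $G_S$ at $v$.*

The edges that are not stems lie in $G_{I\setminus\{m\}}$. So their total weight is at most $2^{m-1}$ in $\Theta_m$, and at most $3^{m-2}$ in $K_{m+1}$.

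Consider a map $G_S\to M$ that sends each edge $e$ to a geodesic $\gamma_e:[0,1]\to M$, possibly constant. Its *mass* is $\sum w_e\operatorname{length}(\gamma_e)$. We call the map *balanced* if there are parallel vector fields $u_e$ along the $\gamma_e$ such that $|u_e|\le1$, $u_e=\gamma_e'/|\gamma_e'|$ whenever $\gamma_e$ is non-constant, and
$$\sum_{e\ni v}w_eu_{e,v}=0\quad\text{at every vertex }v\text{ of }G_S.\tag{1}$$
Here $u_{e,v}=u_e(0)$ if $e$ starts at $v$, and $u_{e,v}=-u_e(1)$ if $e$ ends at $v$. In particular, a constant edge has opposite vectors at its two ends.

Under the flow of a vector field $\xi$ on $M$, the first variation of the mass of a balanced map is
$$-\sum_e\sum_{v\in e}w_e\langle u_{e,v},\xi\rangle=0.\tag{2}$$
Indeed, the non-constant edges contribute the usual boundary terms, the two terms of a constant edge cancel, and the sum vanishes by (1).

**Lemma 3.** *If $G_S$ has a balanced map of mass $\mu>0$, then $M$ contains a geodesic flower of mass $\mu$. Its number of loops is at most the total weight of the edges of $G_S$ that are not stems.*

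**Proof.** Let $e$ be the stem of $v$, and suppose that $\gamma_e$ is non-constant. Take the scalar product of (1) with the unit vector $u_{e,v}$ and use $(*)$. With $f$ running over the other edges at $v$, we get
$$w_e=\sum_fw_f\langle-u_{f,v},u_{e,v}\rangle\le\sum_fw_f\le w_e.$$
Therefore
$$\sum_fw_f=w_e,\qquad\text{and}\qquad u_{f,v}=-u_{e,v}\ \text{ for each }f.\tag{3}$$

Now let $f$ be any edge that is not a stem. Extend $\gamma_f$ by the images of the stems of its ends, adding nothing at an end that is the root. This gives a loop $c_f$ based at the image $p$ of the root.

The loop $c_f$ is constant or a geodesic loop. Indeed, if $\gamma_f$ is non-constant, then by (3) it continues each non-constant stem without a corner. If $\gamma_f$ is constant and lies between two non-constant stems, then the vectors at its two ends are opposite, so by (3) these stems continue each other without a corner. In the remaining cases $c_f$ has at most one non-constant piece.

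Give $c_f$ the multiplicity $w_f$, and omit the constant loops. By (3), the loops together traverse every non-constant edge $\gamma_e$ exactly $w_e$ times. So they have mass $\mu$, and by (2) their first variation vanishes for every $\xi$. This means that their outgoing unit tangent vectors at $p$ add up to zero. QED.

## 3. A Morse-theoretic lemma for polygons.

Fix $L\ge0$. Choose $r>0$ with $2r$ less than the injectivity radius of $M$, and an integer $N>(L+1)^2/r^2$. Interpolating between $\operatorname{dist}^2$ and the constant $r^2$ by a cut-off function, we obtain a smooth function $\rho$ on $M\times M$ with
$$\rho=\operatorname{dist}^2\ \text{ where }\operatorname{dist}\le r,\qquad r^2\le\rho\le\operatorname{dist}^2\ \text{ elsewhere.}$$

Divide each edge of $G$ into $N$ parts. The division points and the vertices of $G$ will be called *nodes*. A *polygon* is an arbitrary map $z$ from the set of nodes to $M$. Polygons form a closed Riemannian manifold $X$, a product of copies of $M$. If $z_0,\dots,z_N$ are the positions of the successive nodes of an edge $e$, put
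$$\ell_e(z)=\Big(N\sum_{j=1}^N\rho(z_{j-1},z_j)\Big)^{1/2},\qquad \ell_S(z)=\sum_{e\subset G_S}w_e\ell_e(z).$$
The functions $\ell_e^2$ are smooth on $X$. We need two simple properties.

(i) If $\ell_e(z)\le L+1$, then $\operatorname{dist}(z_{j-1},z_j)<r$ for all $j$, by the choice of $N$. Hence $\operatorname{dist}(z_0,z_N)\le\ell_e(z)$ by the Cauchy–Schwarz inequality.

(ii) If the nodes of $e$ are equally spaced along a geodesic of length $l$, then $\ell_e\le l$. If the last node is then moved by a distance at most $\beta$, then $\ell_e\le l+\sqrt N\beta$. This follows from $\rho\le\operatorname{dist}^2$ and the triangle inequality in $\mathbb R^N$.

For a vector of *lifetimes* $t\in[0,\infty)^I$, write
$$P(t)=\{i:t_i>0\},\qquad A(t)=\{i:t_i>1\}.$$
These are the indices present at time $0$ and the indices still alive at time $1$.

**Lemma 4.** *Suppose that no $G_S$ has a balanced map of mass in $(0,L]$. Then for every $\eta\in(0,1]$ there are $\delta\in(0,\eta)$ and a continuous map*
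$$\Phi:X\times[0,\infty)^I\times[0,1]\to X,\qquad\Phi(z,t,0)=z,$$
*with the following properties, where $P=P(t)$ and $A=A(t)$.*

(a) *The restriction of $\Phi(z,t,s)$ to the nodes of $G_P$ depends on $z$ only through the restriction of $z$ to these nodes.*

(b) *If $\ell_P(z)\le L+\delta$, then $\ell_A(\Phi(z,t,1))<\eta$.*

(c) *If $\ell_P(z)\le\delta$, then $\ell_A(\Phi(z,t,s))<\eta$ for all $s\in[0,1]$.*

**Proof.** For $0<\delta<\eta/2$ put $\varepsilon=\delta/w$, and define smooth functions on $X$ by
$$F_S=\sum_{e\subset G_S}w_e\sqrt{\ell_e^2+\varepsilon^2}.$$
They satisfy $\ell_S\le F_S\le\ell_S+\delta$, and $F_S\le F_{S'}$ for $S\subset S'$.

**3.1. Critical points.** Let $z$ be a critical point of $F_S$ with $F_S(z)\le L+1$. By (i), near $z$ we may replace $\rho$ by $\operatorname{dist}^2$ in the formula for $F_S$. The gradient of $\operatorname{dist}^2(\cdot,y)$ at $x$ is $-2\exp_x^{-1}y$. So at each interior node of an edge $e$ of $G_S$ we have
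$$\exp_{z_j}^{-1}z_{j-1}+\exp_{z_j}^{-1}z_{j+1}=0.$$
Thus the short geodesics between successive nodes form a single geodesic $\gamma_e:[0,1]\to M$, of length $\ell_e(z)$, with $\gamma_e(j/N)=z_j$. Put
$$u_e=\frac{\gamma_e'}{\sqrt{|\gamma_e'|^2+\varepsilon^2}}.$$
This field is parallel, and $|u_e|\le1$. The gradient of $F_S$ with respect to the position of a vertex $v$ is $-\sum_{e\ni v}w_eu_{e,v}$. Hence (1) holds.

**3.2. The choice of $\delta$.** We claim that for small $\delta$ none of the functions $F_S$ has a critical value in $[\eta,L+2\delta]$.

Otherwise there are such critical points for one fixed $S$ and a sequence $\delta\to0$. The corresponding geodesics $\gamma_e$ have bounded speed, and $|u_e|\le1$. After passing to a subsequence, the $\gamma_e$ converge in $C^1$ to geodesics, and the $u_e$ converge to parallel fields of norm at most $1$ that satisfy (1). If a limit geodesic is non-constant, its field is its unit tangent, because $\varepsilon\to0$. So the limit is a balanced map. Its mass is the limit of the critical values, and lies in $[\eta,L]$. This contradicts the hypothesis.

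Fix such a $\delta$. By compactness there is $c>0$ such that, for every $S$,
$$|\nabla F_S|^2\ge c\quad\text{wherever}\quad\eta\le F_S\le L+2\delta.$$
Put $T=(L+1)/c$.

**3.3. The flow.** Given $z$ and $t$, let $S(s)=\{i:t_i>s\}$. Define $\Phi(z,t,s)=z(s)$ as the continuous, piecewise smooth solution of
$$\dot z(s)=-T\,\nabla F_{S(s)}(z(s)),\qquad z(0)=z.$$
To check continuity, consider the closed region where $t_{i_0}\le\dots\le t_{i_m}$, for an ordering $i_0,\dots,i_m$ of $I$, and set $t_{i_{-1}}=0$. There $\Phi$ is the composition of the flows of $-T\nabla F_{\{i_k,\dots,i_m\}}$, $k=0,\dots,m$, run for the times $\min(s,t_{i_k})-\min(s,t_{i_{k-1}})$. So $\Phi$ is continuous on each of these finitely many closed regions, and hence everywhere.

Property (a) holds because $S(s)\subset P$, so that $F_{S(s)}$ involves only the nodes of $G_P$.

**3.4. The estimate.** Put $\psi(s)=F_{S(s)}(z(s))$. The set $S(s)$ changes finitely many times, and at these moments $\psi$ can only jump down. Between them, $\psi'=-T|\nabla F_{S(s)}|^2$. Thus $\psi$ is non-increasing. Since $A\subset S(s)\subset P$,
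$$\ell_A(z(s))\le\psi(s)\le\psi(0)\le\ell_P(z)+\delta.$$
This proves (c), because $2\delta<\eta$.

In case (b) we have $\psi(0)\le L+2\delta$. If $\psi(1)\ge\eta$, then $\psi$ stays in $[\eta,L+2\delta]$ all the time. Hence $\psi(1)\le L+2\delta-Tc<0$, which is absurd. So $\psi(1)<\eta$, and (b) follows. QED.

## 4. Families of polygons.

Embed $M$ smoothly in a Euclidean space, and let $\operatorname{pr}$ be the retraction of a tubular neighborhood onto $M$. Fix $\eta\in(0,1]$ such that this neighborhood contains the convex hull of every subset of $M$ of Riemannian diameter at most $\eta$. Projecting line segments, we see that any two $\eta$-close maps into $M$ are homotopic. In this section we assume the hypothesis of Lemma 4, and take $\delta$ and $\Phi$ for this $\eta$.

Let $W$ be the barycentric subdivision of a finite simplicial complex of dimension at most $m$. Label the barycenter of each $i$-simplex by $i$. Then the vertices of any simplex of $W$ have distinct labels in $I$. Let $t_i$ be the function on $W$ that is affine on simplices, equals $m+2$ at the vertices labelled $i$, and vanishes at the other vertices.

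Write $P(x)=P(t(x))$ and $A(x)=A(t(x))$. Then $P(x)$ is the set of labels of the smallest simplex containing $x$. The set $A(x)$ is non-empty, because the $m+1$ numbers $t_i(x)$ add up to $m+2$.

A *family of polygons over $W$* consists of continuous maps $z_\sigma:\sigma\to X$, one for each closed simplex $\sigma$, such that $z_\sigma(x)$ and $z_\tau(x)$ agree on the nodes of $G_{P(x)}$ whenever $x\in\sigma\cap\tau$. Its *size at $x$* is $\ell_{P(x)}(z_\sigma(x))$, for any $\sigma\ni x$. For a vertex $v$ of $G_{P(x)}$, let
$$y_v(x,s)=\text{the position of }v\text{ in the polygon }\Phi(z_\sigma(x),t(x),s).$$

**Proposition 5.** *The map $y_v$ is well defined and continuous on $\{x:v\in G_{P(x)}\}\times[0,1]$. The points $y_v(x,s)$, where $v$ runs over the vertices of $G_{A(x)}$, are pairwise $\eta$-close in each of the following cases:*

* *$s=1$, and the size at $x$ is at most $L+\delta$;*
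* *$s$ is arbitrary, and the size at $x$ is at most $\delta$.*

**Proof.** By Lemma 4(a), $y_v(x,s)$ does not depend on $\sigma$. It is continuous over each closed simplex, and hence continuous. Any two vertices of $G_{A(x)}$ are joined by an edge $e$ of $G_{A(x)}$. In the two cases, parts (b) and (c) of Lemma 4 give $\ell_e<\eta$, and (i) applies. QED.

## 5. Proofs of Theorems 1 and 2.

**Proof of Theorem 1.** Take $m=q$, $G=\Theta_q$ and $L=wd=2^qd$. Suppose that the required flower does not exist. By Lemma 3, the hypothesis of Lemma 4 holds. We show that every continuous map $\varphi:S^q\to M$ is null-homotopic, contrary to $\pi_q(M)\ne0$.

Let $W$ be a triangulation of $S^q$ as in Section 4, so fine that the image of every simplex has diameter at most $\delta/(w\sqrt N)$. Fix $p\in M$. For each vertex $\kappa$ of $W$ choose a minimizing geodesic $c_\kappa:[0,1]\to M$ from $p$ to $\varphi(\kappa)$.

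For $x\in\sigma$ define the polygon $z_\sigma(x)$ as follows. Put $a$ at $p$ and $b$ at $\varphi(x)$. If $\sigma$ has a vertex $\kappa$ labelled $i$, put the interior nodes of $e_i$, in order from $a$ to $b$, at the points $c_\kappa(j/N)$, $0<j<N$. Put all remaining nodes at $p$.

On $G_{P(x)}$ this polygon is determined by $x$ and the smallest simplex containing $x$. So we have a family of polygons over $W$. By (ii), its size is everywhere at most $w(d+\delta/w)=L+\delta$.

By Proposition 5, $y_a$ and $y_b$ are homotopies $S^q\times[0,1]\to M$. The first starts at the constant map $p$, and the second starts at $\varphi$. Their final maps are $\eta$-close, and hence homotopic. So $\varphi$ is null-homotopic. QED.

**Proof of Theorem 2.** Let $R=\operatorname{FillRad}M$. Take $m=n+1$, $G=K_{n+2}$ and $L=2wR=2\cdot3^nR$. Suppose that the required flower does not exist. Again Lemma 3 gives the hypothesis of Lemma 4. Put $\beta=\delta/(3w)$, so that $\beta<\eta$.

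A fundamental cycle of $M$ bounds a singular chain modulo $2$ in the $(R+\beta)$-neighborhood $U$ of $M$ in $L^\infty(M)$. Glue the simplices of this chain along their common faces and subdivide. We obtain a finite simplicial complex $W$ of dimension $n+1$, a subcomplex $V$, a continuous map $g:W\to U$ with $g(V)\subset M$, and a class $\alpha\in H_n(V;\mathbb Z_2)$ that vanishes in $W$ and satisfies $(g|_V)_*\alpha=[M]\ne0$. Consequently $g|_V:V\to M$ is not homotopic to the restriction of any map $W\to M$. We reach a contradiction by writing down such a map and such a homotopy.

After further barycentric subdivisions, $W$ is labelled as in Section 4 and the image of each simplex has diameter at most $\beta$. For each vertex $\kappa$ of $W$ choose $p_\kappa\in M$ within distance $R+\beta$ of $g(\kappa)$, with $p_\kappa=g(\kappa)$ if $\kappa\in V$. For each edge of $W$ choose a minimizing geodesic between the two corresponding points. Its length is at most $2R+3\beta$, and at most $\beta$ if the edge lies in $V$.

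The labels identify the 1-skeleton of a simplex $\sigma$ with a subgraph of $G$. Define $z_\sigma$, independently of $x\in\sigma$, by putting the vertices of this subgraph at the points $p_\kappa$ and spacing the nodes of its edges equally along the chosen geodesics. Put the remaining nodes anywhere. This is a family of polygons over $W$. By (ii), its size is at most $w(2R+3\beta)=L+\delta$ on $W$, and at most $w\beta\le\delta$ on $V$.

Now average the surviving vertices:
$$h(x,s)=\operatorname{pr}\Big(\sum_{i\in A(x)}\lambda_i(x)\,y_i(x,s)\Big),\qquad \lambda_i=\frac{\max(t_i-1,0)}{\sum_{k\in I}\max(t_k-1,0)}.$$
By Proposition 5 and the choice of $\eta$, the map $h$ is defined on $(W\times\{1\})\cup(V\times[0,1])$. It is continuous, because the support of $\lambda_i$ lies in the open set $\{t_i>0\}$, over which $y_i$ is continuous. Thus $h(\cdot,1)$ is a map $W\to M$ whose restriction to $V$ is homotopic to $h(\cdot,0)$.

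Finally, let $x$ lie in a simplex $\sigma$ of $V$. The points $g(x)$ and $y_i(x,0)$, $i\in A(x)$, all belong to the set $g(\sigma)\subset M$, whose diameter is less than $\eta$. So we may project to $M$ the line segment from $\sum\lambda_i(x)y_i(x,0)$ to $g(x)$. This gives a homotopy from $h(\cdot,0)$ to $g|_V$, which is the desired contradiction. The volume bound follows from Theorem A. QED.

**Remark.** The particular weights were needed only for Lemma 3. With arbitrary positive integer weights, the same proofs produce balanced maps of positive mass at most $wd$ and $2w\operatorname{FillRad}M$, and by (2) their non-constant edges form stationary nets. Taking all weights equal to $1$ recovers the bounds $(n+1)d$ and $(n+1)(n+2)\operatorname{FillRad}M$ of [R1].
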